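\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.1cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\dr}{\lceil 2\sqrt{m}-1\rceil}

\begin{document}
\title{Counting Blanks by Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cake with $m$ rectangular toppings has to be cut into rectangles so that every topping gets a piece of its own. Akopyan and Segal-Halevi found how many blank pieces are needed in the worst case: $m-\dr$ for a rectangular cake, and $T$ more for a rectilinear cake with $T$ reflex vertices.

This note gives a short, self-contained proof. In a rectangular cake, the $b$ holes of a maximal arrangement fall into $h$ rows and $v$ columns, with $m\ge b+h+v+1$ and $b\le hv$. Hence $\sqrt m\ge\sqrt b+1$.
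\end{abstract}

\section*{Introduction}
A cake $C$ carries $m\ge1$ non-overlapping rectangular toppings.\footnote{All rectangles are closed, axes-parallel and of positive area. Two figures \emph{overlap} if their interiors meet.} A \emph{partition} cuts $C$ into rectangles, keeping every topping whole and putting different toppings in different pieces. The remaining pieces are \emph{blanks}. Four toppings can already force a blank (Figure~\ref{fig}/Left). How many can $m$ toppings force?

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=.8]
\foreach \x/\y in {0/0,2/1,-1/2,1/3}
  \draw[fill=gray!25] (\x,\y) rectangle ++(2,2);
\node at (1.5,2.5) {$K$};
\end{tikzpicture}
\hskip 2cm
\begin{tikzpicture}[scale=.67]
\foreach \xa/\ya/\xb/\yb in
 {-1/1/2/2,2/1/4/3,4/1/5/4,-1/2/1/4,1/3/3/5,3/4/5/6,-1/4/0/7,0/5/2/7,2/6/5/7}
  \draw[fill=gray!25] (\xa,\ya) rectangle (\xb,\yb);
\draw[line width=2pt] (-1.8,2)--(1,2)--(2,3)--(3,3)--(4,4)--(5.8,4)
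  node[right] {$\gamma$};
\end{tikzpicture}
\end{center}
\caption{\label{fig}
\textbf{Left:} a pinwheel $K$ and its four arms.
\textbf{Right:} a maximal arrangement with $m=9$, $b=4$ and $h=v=2$. The line $\gamma$ follows the lower row.}
\end{figure}

Akopyan and Segal-Halevi \cite[Theorems 3.1 and 4.1]{AS} gave the exact answers.

\textbf{1.} If the cake is a rectangle, the answer is $m-\dr$.

\textbf{2.} If the cake is a simply-connected axes-parallel polygon with $T$ reflex vertices, the answer is $m-\dr+T$.

Case $k$ is proved again, in full, in Section $k$. (Their results on general polygons and on convex figures are not treated here.)

The main work in \cite{AS} is counting the holes that remain after the toppings are expanded. It takes two iterative procedures. The first deforms the arrangement twice for each hole, shrinking the hole to a point while preserving the combinatorics. The second refines the resulting tiling to a grid, tracking the vertices through three cases. The proof below needs neither procedure. It reads two inequalities directly from the arrangement (Subsection~\ref{sub:B}). The shape of the holes, which \cite{AS} obtains by classifying and counting vertices and edges, comes here from one walk that serves both cases.

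Three ingredients are taken from \cite{AS}: the use of maximal arrangements, the observation that every edge of a hole is blocked at an end, and the design of the extremal examples. Related ideas appeared earlier in VLSI floorplanning, where blanks are called \emph{empty rooms}. They include the role of pinwheels \cite{YCS} and the relation between the numbers of walls and rooms \cite{KF}. Lemma~\ref{lem:cross} is a form of the fact behind sequence pairs \cite{MFNK}, that two rectangles cannot be joined by both a horizontal and a vertical chain. I also recall the bound of case 1 from that literature, in the equivalent form $m-\lfloor\sqrt{4m-1}\rfloor$ \cite{ZSJK,KF}. I could not consult those proofs, so the comparison above is with \cite{AS} only.

An arrangement is \emph{maximal} if no topping can be expanded to a larger rectangle in $C$ without overlapping another one. Any arrangement becomes maximal if we push the $4m$ sides outwards, one after another, as far as they go. A \emph{hole} is a connected component of the uncovered part of the interior of $C$. For the upper bounds, it suffices to cut the holes of a maximal arrangement into few rectangles.

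\section{Rectangular Cake}
\begin{theorem}\label{thm:rect}
In every maximal arrangement of $m$ toppings in a rectangle $C$, the holes are rectangles and their number is at most $m-\dr$. So every arrangement has a partition with at most this many blanks. For every $m$, some arrangement has no partition with fewer.
\end{theorem}

Both bounds rest on the configuration in Figure~\ref{fig}/Left.

\begin{definition}
A \emph{pinwheel} is a rectangle $K$ whose interior is a hole, and whose boundary can be directed so that each side of $K$ lies on a side of a topping (an \emph{arm}) that starts at the same point and continues past its end.
\end{definition}

The arms surround $K$, corners included. So $K$ lies in the interior of $C$, and
\begin{equation}\label{eq:disjoint}
\text{Different pinwheels are disjoint.}
\end{equation}
No arm can be expanded into $K$, since its protruding part rests against the next arm. A rectangle that overlaps $K$ but none of the arms lies inside $K$, so no other topping can be expanded into $K$ either. Therefore:
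\begin{equation}\label{eq:survive}
\text{A pinwheel stays a hole under every expansion, and contains a blank in every partition.}
\end{equation}

\subsection{Lower bound}\label{sub:lower}
Consider the non-overlapping squares $Z_{i,j}=[0,2]^2+i\,(2,1)+j\,(-1,2)$, for integers $i,j$. The squares $Z_{i-1,j-1}$, $Z_{i,j-1}$, $Z_{i-1,j}$, $Z_{i,j}$ are the arms of a pinwheel; Figure~\ref{fig}/Left shows $i=j=1$.

Let $n=\lceil2\sqrt m\rceil$, $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$, so that $pq=\lfloor n^2/4\rfloor\ge m$. Among the squares with $0\le i<p$ and $0\le j<q$, take the first $m$ in lexicographic order, and let $C$ be any rectangle containing them. At most $p+q-1=\dr$ of them have $i=0$ or $j=0$. Each of the others completes a pinwheel with three earlier squares. By \eqref{eq:survive}, every partition has at least $m-\dr$ blanks. \qed

\subsection{Upper bound part A: Every hole is a pinwheel}\label{sub:A}
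Let $H$ be a hole of a maximal arrangement. An \emph{edge} of $H$ is a maximal segment, of positive length, that lies both on the boundary of $H$ and on a side of a topping. Since $m\ge1$ and the interior of $C$ is connected, $H$ has an edge.

An edge is never a whole side, since that side could be pushed into $H$. So it has an endpoint in the relative interior of the side. Call such an endpoint a \emph{stop} of the edge. Of the four small quadrants around a stop, two belong to the topping and one to $H$. The fourth does not belong to a hole, or else the edge would continue. Since $C$ has no reflex vertex, it is not outside $C$. So it is a corner of another topping, and a second edge of $H$ starts there at a right angle. As this edge starts at a corner of its topping, its other endpoint is its stop.

Now walk along any edge to a stop, turn onto the next edge, and repeat. Edges meet only at their endpoints, and just two meet at a stop, so the walk cannot run into itself except by returning to its start. There are finitely many edges, so it does return. Every turn is a right angle towards $H$. Hence there are four turns, and the walk bounds a rectangle $K$ lined on the inside by $H$.

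No topping lies inside $K$, since the one reaching highest could be expanded upwards. So $H$ is the interior of $K$. Each side of $K$ runs from a corner of a topping to a stop, so $K$ is a pinwheel.

\subsection{Upper bound part B: Rows and columns}\label{sub:B}
The $m$ toppings and the $b$ pinwheels tile $C$. The horizontal sides of the tiles, apart from those on the boundary of $C$, unite into disjoint maximal segments, the \emph{horizontal walls}. \emph{Vertical walls} are defined in the same way. A horizontal and a vertical wall may cross.

The wall along a side of a pinwheel $K$ ends at one corner of $K$, where it runs into an arm, and continues past the other. Opposite sides of $K$ have opposite directions. So one horizontal wall has its right end at $K$, and another, which reaches farther to the right, has its left end at $K$. We say that $K$ \emph{links} these two walls.

By \eqref{eq:disjoint}, each end of a wall takes part in at most one link. So the links join the horizontal walls into disjoint paths running from left to right. Call these paths \emph{rows}; a wall with no links is a row too. In the same way, the vertical walls form \emph{columns}. Every pinwheel is a link in exactly one row and one column. Let there be $h$ rows and $v$ columns.

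\begin{lemma}\label{lem:corners}
$m\ge b+h+v+1$.
\end{lemma}
\begin{proof}
A path has one more wall than links, so there are $b+h$ horizontal walls and $b+v$ vertical walls. Mark the right end of each horizontal wall, the top end of each vertical wall, and the top-right corner of $C$. These points are distinct, since a common end of a horizontal and a vertical wall would give some tile an angle of $270^\circ$. Each of them is the top-right corner of a tile. Hence $(b+h)+(b+v)+1\le m+b$.
\end{proof}

\begin{lemma}\label{lem:cross}
A row and a column share at most one pinwheel. Hence $b\le hv$.
\end{lemma}
\begin{proof}
Consecutive pinwheels of the row are disjoint and touch a common horizontal wall, so each lies strictly to the left of the next. Draw a polygonal line $\gamma$ that follows the walls of the row, crosses each of its pinwheels along a diagonal, and ends in two horizontal rays (Figure~\ref{fig}/Right). It is the graph of a continuous function on $\mathbb R$.

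If a pinwheel meets $\gamma$, then $\gamma$ runs in it across its entire width. This is clear for the pinwheels of the row. By \eqref{eq:disjoint}, any other pinwheel can meet only a horizontal part of $\gamma$, and contains no endpoint of that part.

Now go up the column. Let $K,K'$ be consecutive pinwheels in it, and let $\ell$ be the vertical line through their common wall. Suppose that $K$ meets $\gamma$ or lies above it. Then $K\cap\ell$ has a point on or above $\gamma$, so $K'\cap\ell$ is strictly above $\gamma$. By the previous paragraph, all of $K'$ is strictly above $\gamma$. Thus, once a pinwheel of the column meets $\gamma$, no later one does.
\end{proof}

The two lemmas give
\[
m\ \ge\ b+2\sqrt{hv}+1\ \ge\ (\sqrt b+1)^2 .
\]
So $b\le(\sqrt m-1)^2=m-(2\sqrt m-1)$. Since $b$ is an integer, Theorem~\ref{thm:rect} follows. \qed

\section{Rectilinear Cake}
\begin{theorem}\label{thm:poly}
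Let $C$ be a simply-connected axes-parallel polygon with $T$ reflex vertices. In every maximal arrangement of $m$ toppings in $C$, the holes can be cut into at most $m-\dr+T$ rectangles. So every arrangement has a partition with at most this many blanks. For every $m$ and $T$, some cake and arrangement have no partition with fewer.
\end{theorem}

\subsection{Lower bound}
Translate the example of Subsection~\ref{sub:lower} so that the bottom-left corner of the cake is the origin. Add to the cake the union of the rectangles $[-k,0]\times[0,1/k]$, for $k=1,\dots,T$. This staircase creates $T$ reflex vertices. No rectangle in the cake contains two of the $T$ points $(-k,1/k)$. A piece containing one of them has height at most $1$, while the toppings have height $2$. So every partition has $T$ blanks besides those inside the pinwheels. \qed

\subsection{Upper bound}
Fix a maximal arrangement. It has at most $m-\dr$ pinwheels. Indeed, replace $C$ by a rectangle containing it, and expand the toppings until they are maximal again. By \eqref{eq:survive} the pinwheels remain holes, and Theorem~\ref{thm:rect} applies.

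It remains to cut the other holes in $C$ into at most $T$ rectangles. Let $H$ be one of them, and walk along its edges as in Subsection~\ref{sub:A}. The only new possibility is that the fourth quadrant at a stop is outside $C$. Such a stop is a reflex vertex of $C$; call it a \emph{dead end}. A closed walk would bound a rectangle, which lies in $C$ because $C$ is simply-connected, and $H$ would be a pinwheel as before. So every walk reaches a dead end.

Let $H$ have $d$ dead ends; we have just seen that $d\ge1$. At a reflex corner of $H$, three quadrants belong to $H$, and the fourth either belongs to a topping or is outside $C$. Let there be $a$ corners of the first kind and $c$ of the second. Two walks start at each corner of the first kind. No walk passes through such a corner, since it is not a stop. Walks never merge, since a stop can be reached along only one edge. So these $2a$ walks reach different dead ends, and
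\[
d\ \ge\ \max(1,2a)\ \ge\ a+1 .
\]

Cut $H$ in the standard way: from each reflex corner, cut horizontally until the boundary of $H$ is reached. Each cut adds at most one part. The final parts have no reflex corners, so they are rectangles, and their number is at most $a+c+1\le c+d$.

The $c+d$ points counted here are distinct reflex vertices of $C$. At each of them, all the uncovered quadrants of the cake belong to $H$, so none is counted for another hole. Summing over the holes gives at most $T$ rectangles. \qed

\section{Concluding Remarks}
The proof also shows why the worst arrangements look like grids. Suppose a maximal arrangement of $k^2$ toppings in a rectangle has $(k-1)^2$ holes. Then Lemmas~\ref{lem:corners} and~\ref{lem:cross} force $h=v=k-1$, and every row shares a pinwheel with every column.

The argument bounds the holes of any maximal expansion, but does not select the best one. So it does not answer the question in \cite{AS} of how to minimize the number of blanks for a given arrangement.

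\end{document}
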